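\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SOS}{SOS}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title{\Large\sf The Optimal Dimension Condition for Exact SDP Relaxation of Trust-Region Problems with Linear Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
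\maketitle

\begin{abstract}
Jeyakumar and Li proved that the standard semidefinite programming (SDP) relaxation of a trust-region problem with linear inequalities is exact if the multiplicity of the least eigenvalue of the objective exceeds the rank of the inequalities. For every full-dimensional feasible set, we determine the least multiplicity at which some SDP relaxation, of any size, is exact for all objectives. Let $r$ be the largest rank of the inequalities active at a feasible point of the open ball. If the ball constraint is not redundant and there are $n\ge3$ variables, the least multiplicity is $1$ for $r\le1$ and $\min\{r+1,n\}$ for $r\ge2$. In particular, two cuts that intersect inside the ball already rule out an SDP relaxation that is exact for all objectives, so the non-intersection condition of Burer and Yang is necessary as well as sufficient. We also characterize when a second-order cone constraint with such an uncertainty set has a semidefinite robust counterpart, and we show that the two-trust-region problem has in general no exact SDP relaxation.
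\end{abstract}

\section{Introduction}
We study the trust-region problem with $m$ linear cuts,
\begin{eqnarray*}
(P)&\displaystyle\min_{x\in\R^n}& x^TAx+a^Tx\\
&\mbox{s.t.}& g(x):=1-\|x\|^2\ge0,\\
&& l_i(x):=\beta_i-b_i^Tx\ge0,\quad i=1,\dots,m,
\end{eqnarray*}
where $A$ is symmetric and $b_i\ne0$. Any other ball can be normalized to the unit ball $B$ without changing the eigenspaces of $A$. We write $B^\circ$ for the open ball, $\Pi$ for the polyhedron defined by the cuts, and $F=B\cap\Pi$ for the feasible set.

Two kinds of hypotheses are known to yield an exact SDP relaxation of (P). The first is spectral. Extending a result of Beck and Eldar \cite{BE}, Jeyakumar and Li \cite{JL} proved that the standard relaxation is exact under the dimension condition
\begin{equation}\label{eq:JL}
\dim\Ker(A-\lambda_{\min}(A)I_n)\ge s+1,\qquad s=\dim\spn\{b_1,\dots,b_m\}.
\end{equation}
Hsia and Sheu \cite{HS} need only an eigenvector $d$ for $\lambda_{\min}(A)$ that is orthogonal to all $b_i$. Locatelli \cite{Lo} and Ho-Nguyen and K{\i}l{\i}n\c{c}-Karzan \cite{HK} weakened this to $b_i^Td\le0$ for all $i$ and $a^Td\le0$; see also the recent paper \cite{Huy}.

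The second kind is geometric. A stronger relaxation is exact for every objective if there is one cut \cite{SZ}, if there are two parallel cuts \cite{BA}, or, by a theorem of Burer and Yang \cite{BY}, if no two cuts meet at a feasible point of $B^\circ$. For two intersecting cuts that relaxation can have a gap \cite{BA}. Further constraints reduce the gap, both here \cite{Wa} and for two ellipsoids \cite{An,BA26}. To our knowledge, it has remained open whether any SDP closes it.

Throughout, an SDP relaxation may have any finite number of auxiliary variables and linear matrix inequalities. Its feasible set may depend arbitrarily on $F$, but not on the objective (Definition \ref{def:rel}). Put $I(x)=\{i:l_i(x)=0\}$ and
\[
r=\max_{x\in\Pi\cap B^\circ}\ \dim\spn\{b_i:i\in I(x)\}\ \le\ s .
\]
Our contributions are as follows.
\begin{itemize}
\item[{\bf (i)}] We replace $s$ by $r$ in (\ref{eq:JL}), and we characterize the matrices $A$ for which the standard relaxation is exact for every $a$ (Theorem \ref{th:local}).

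\item[{\bf (ii)}] Our main result, Theorem \ref{th:main}, determines the best possible dimension condition. Let $\kappa(F)$ be the least $k$ such that some SDP relaxation is exact whenever $\lambda_{\min}(A)$ has multiplicity at least $k$. If $F$ has interior points and $\Pi\not\subseteq B$, then
\[
\kappa(F)=\begin{cases}1&\mbox{if } r\le1\mbox{ or }n\le2,\\ \min\{r+1,n\}&\mbox{otherwise.}\end{cases}
\]
We also compute $\kappa(F)$ when $\Pi\subseteq B$.

\item[{\bf (iii)}] We derive corresponding results for robust second-order cone constraints (Theorem \ref{th:robust}) and for the two-trust-region problem (Theorem \ref{th:CDT}).
\end{itemize}

The significance of (ii) is that its lower bound applies to all relaxations at once. For example, for the quarter ball $\{x\in\R^3:\|x\|\le1,\ x_1,x_2\ge0\}$, no fixed level of the moment hierarchy is exact for all objectives, whatever valid semidefinite constraints are added. This is so although (P) is solvable in polynomial time for fixed $m$ \cite{BM,HS}.

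The lower bound uses the sum-of-squares method of Scheiderer \cite{Sch}, together with the idea of Bodirsky, Kummer and Thom \cite{BKT} of passing to polynomials with rational exponents. The new ingredient is a two-variable obstruction (Lemma \ref{lem:model}) which occurs at the corners of the spherical part of $F$.

Section 2 treats the standard relaxation, and Section 3 gives the other exact relaxations that we need. Section 4 proves the main theorem. Sections 5 and 6 contain the application and the extension. Technical tools are collected in the Appendix.

\section{Hidden Convexity under a Local Dimension Condition}
In this section we show that only the cuts active at a common point of $B^\circ$ need to be counted. We first fix the terminology.

Let $\mathbb S^n$ be the space of symmetric $n\times n$ matrices, with the trace inner product $A\cdot X$. A \emph{shadow} is a linear image of the solution set of a linear matrix inequality. For a quadratic function $f(x)=x^TAx+a^Tx+\gamma$, we call $A$ the matrix of $f$ and put $\hat f(x,X)=A\cdot X+a^Tx+\gamma$. Let $\cQ_k$ be the set of quadratic functions for which $\lambda_{\min}(A)$ has multiplicity at least $k$. Thus $\cQ_1$ contains all quadratic functions.

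\begin{definition}{\bf (SDP relaxation)}\label{def:rel}
An \emph{SDP relaxation} of a nonempty compact set $F\subseteq\R^n$ is a shadow $R\subseteq\R^n\times\mathbb S^n$ that contains $(x,xx^T)$ for all $x\in F$. It is \emph{exact for $f$} if $\inf_R\hat f=\min_Ff$. We denote by $\kappa(F)$ the least $k\ge1$ for which some SDP relaxation of $F$ is exact for all $f\in\cQ_k$.
\end{definition}

Equivalently, $R$ is exact for $f$ if $\hat f+c\ge0$ on $R$ for every constant $c$ such that $f+c>0$ on $F$. The standard relaxation, used in \cite{JL}, is
\[
R_0=\{(x,X):X\succeq xx^T,\ \Tr X\le1,\ x\in\Pi\}.
\]
It is exact for convex $f$, since then $\hat f(x,X)\ge f(x)$ and $x\in F$ on $R_0$.

\begin{definition}{\bf (Local dimension condition)}
For $x\in\Pi$ let $T(x)=\{d:b_i^Td=0,\ i\in I(x)\}$. The \emph{local dimension condition} holds at $x$ if
\begin{equation}\label{eq:LDC}
\Ker(A-\lambda_{\min}(A)I_n)\cap T(x)\ne\{0\}.
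\end{equation}
\end{definition}

The next lemma uses the eigenvalue shift of \cite{JL,HK}.

\begin{lemma}{\bf (Hidden convexity)}\label{lem:shift}
Suppose that $\Pi\cap B^\circ\neq\emptyset$ and $f>0$ on $F$. Then there are $\mu>0$ and $\bar x\in\Pi\cap B^\circ$ such that $f-\mu g$ is nonnegative on $F$ and vanishes at $\bar x$. If (\ref{eq:LDC}) holds at $\bar x$, then $f-\mu g$ is convex and $\hat f\ge0$ on $R_0$.
\end{lemma}
\begin{proof}
Let $\bar x$ maximize $g/f$ on $F$, and let $1/\mu>0$ be the maximum. This proves the first assertion. The point $\bar x$ is a local minimizer of $f-\mu g$ on $\Pi$, so $A+\mu I_n$ is positive semidefinite on $T(\bar x)$. Under (\ref{eq:LDC}) this gives $\lambda_{\min}(A)+\mu\ge0$. By the first-order conditions, there are $\nu_i\ge0$ with
\[
f(x)=\mu g(x)+(x-\bar x)^T(A+\mu I_n)(x-\bar x)+\sum_{i\in I(\bar x)}\nu_il_i(x).
\]
The linearization of each term on the right is nonnegative on $R_0$.
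\end{proof}

\begin{theorem}{\bf (Exactness of the standard relaxation)}\label{th:local}
Let $F\ne\emptyset$ and $\lambda_{\min}(A)<0$. Then $R_0$ is exact for $x^TAx+a^Tx$ for every $a\in\R^n$ if and only if (\ref{eq:LDC}) holds at every point of $\Pi\cap B^\circ$. In particular, if $\Pi\cap B^\circ\ne\emptyset$, then $R_0$ is exact for all $f\in\cQ_{r+1}$.
\end{theorem}
\begin{proof}
{\bf [Sufficiency]} If $\Pi\cap B^\circ=\emptyset$, then $F$ is a single unit vector $p$ and $R_0=\{(p,pp^T)\}$. Otherwise, apply Lemma \ref{lem:shift}. The last assertion follows from $\dim T(x)\ge n-r$.

\noindent{\bf [Necessity]} Let $\lambda=\lambda_{\min}(A)$ and suppose that (\ref{eq:LDC}) fails at $\bar x\in\Pi\cap B^\circ$. Then
\[
q(x)=(x-\bar x)^T(A-\lambda I_n)(x-\bar x)+\sum_{i\in I(\bar x)}l_i(x)
\]
is positive on $F\setminus\{\bar x\}$. Hence $f=q-\lambda g$, whose matrix is $A$, is positive on $F$. Choose $d\in\Ker(A-\lambda I_n)$ with $\|d\|^2=g(\bar x)$. Then $\hat f$ vanishes at $(\bar x,\bar x\bar x^T+dd^T)\in R_0$.
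\end{proof}

\begin{example}{\bf (A ball and a box)}\label{ex:box}
Let $n\ge3$ and $\Pi=[-\frac35,\frac35]^n$. As $\Pi$ is bounded, neither (\ref{eq:JL}) nor the eigenvector conditions quoted after it can hold. However, $2\cdot\frac9{25}<1<3\cdot\frac9{25}$, so $r=2$. Thus multiplicity three suffices for every $n$.
\end{example}

\section{Exact SDP Relaxations without the Dimension Condition}
From here until the end of Section 5, \emph{we assume that $F$ has nonempty interior}. In this section we describe the cases in which a stronger relaxation does better than $R_0$. The first is known, and we include a short proof.

\begin{proposition}{\bf (Non-intersecting cuts, Burer and Yang \cite{BY})}\label{prop:BY}
If $r\le1$, then $F$ has a compact SDP relaxation that is exact for all quadratic functions.
\end{proposition}
\begin{proof}
Let $K\subseteq\R^{n+1}$ be the cone generated by $\{1\}\times F$, and identify $\bar l_i=(\beta_i,-b_i)$ with a linear form on $\R^{n+1}$. Define the relaxation
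\[
R_1=\Big\{(x,X)\in R_0:\begin{pmatrix}1&x^T\\x&X\end{pmatrix}\bar l_i\in K,\ i=1,\dots,m\Big\}.
\]
Let $f>0$ on $F$, and take $\mu,\bar x$ from Lemma \ref{lem:shift}. If $I(\bar x)=\emptyset$, that lemma gives $\hat f\ge0$ on $R_1$. Otherwise let $i\in I(\bar x)$, so that $T(\bar x)=b_i^\perp$. On the hyperplane $l_i=0$, the quadratic function $f-\mu g$ has the local minimum value zero, and so it is nonnegative there. Its homogenization $Q$ is therefore convex on the hyperplane $\bar l_i=1$, and $Q\ge0$ on $K$. By separation, there is a linear form $e$ with $Q\ge e$ on $\{\bar l_i=1\}$ and $e\ge0$ on $K\cap\{\bar l_i=1\}$. By homogeneity and continuity, $Q-\bar l_ie$ is positive semidefinite and $e\ge0$ on $K$. Hence $\hat f\ge0$ on $R_1$.
\end{proof}

\begin{proposition}{\bf (Scalar matrices)}\label{prop:scalar}
One always has $\kappa(F)\le n$.
\end{proposition}
\begin{proof}
Let $\Pi_1=\Pi\cap[-2,2]^n$ and $\Pi_2=\conv(\Pi_1\setminus B^\circ)$. A point $x\notin B^\circ$ in the relative interior of a face of $\Pi_1$ of dimension at least two is not extreme in $\Pi_2$, because it can be moved both ways within that face, orthogonally to $x$. Each edge of $\Pi_1$ has at most two segments outside $B^\circ$. So $\Pi_2$ is a polytope, possibly empty, with no vertex in $B^\circ$. All extreme points of $B\cap\Pi_2$ thus lie on $\partial B$, and $\conv(F\cap\partial B)=B\cap\Pi_2$ is a shadow.

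The extreme points of $F$ are the points of $F\cap\partial B$ and finitely many vertices of $\Pi$. Hence $C=\conv\{(e,\|e\|^2):e\mbox{ extreme in }F\}$ is a shadow. By convexity of $\|\cdot\|^2$,
\[
R=\{(x,X)\in R_0:(x,\tau)\in C\mbox{ for some }\tau\ge\Tr X\}
\]
is an SDP relaxation. Let $f(x)=\lambda\|x\|^2+a^Tx$. If $\lambda\ge0$, then $R_0$ is already exact. If $\lambda<0$, then $\hat f(x,X)\ge\lambda\tau+a^Tx\ge\min_Ff$ on $R$.
\end{proof}

In the next result, the case of polytopes with $n\le3$ is due to Anstreicher and Burer \cite{AB}, and we follow their use of triangulations.

\begin{proposition}{\bf (Polytopes and planar sets)}\label{prop:poly}
If $\Pi\subseteq B$, then $\kappa(F)=1$ for $n\le3$ and $\kappa(F)\le n-1$ for $n\ge4$. If $n\le2$, then $\kappa(F)=1$ for every $\Pi$.
\end{proposition}
\begin{proof}
{\bf [Simplices]} Consider a simplex with barycentric coordinates $\theta_0,\dots,\theta_n$. Relax it by requiring that $\Theta=(\widehat{\theta_i\theta_j}(x,X))_{i,j}$ be positive semidefinite and entrywise nonnegative. The entries of $\Theta$ sum to one, so this relaxation is compact. It is exact for convex $f$, and for all $f$ if $n\le3$ \cite{AB}.

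A nonconvex $f\in\cQ_{n-1}$ is the sum of a concave function and one square $(\alpha^T\theta)^2$. Given a feasible $\Theta$, choose $D\succeq0$ of maximal trace subject to $D\mathbf 1=D\alpha=0$ and to $\Theta'=\Theta+D$ being entrywise nonnegative. Replacing $\Theta$ by $\Theta'$ fixes $x$ and the linearization of the square, and increases $X$ in the semidefinite order. So it does not increase $\hat f$.

Join $i\ne j$ if $\Theta'_{ij}>0$. Adjacent indices have $\alpha_i\ne\alpha_j$, since otherwise a small multiple of $dd^T$ with $d=e_i-e_j$ could be added to $D$. Likewise, no $j$ has neighbours $i,k$ with $\alpha_i<\alpha_j<\alpha_k$, as one sees from
\[
d=(\alpha_k-\alpha_j)e_i-(\alpha_k-\alpha_i)e_j+(\alpha_j-\alpha_i)e_k .
\]
The graph is therefore bipartite. By Lemma \ref{lem:known}(b), $\Theta'$ is a convex combination of matrices $\theta\theta^T$ of points of the simplex. So the relaxation is exact for $f$.

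\noindent{\bf [Unions]} If $F$ is a finite union of sets with compact relaxations that are exact for $f$, then the convex hull of these relaxations is an SDP relaxation of $F$ that is exact for $f$. For $\Pi\subseteq B$, triangulate $\Pi$. For $n\le2$ and $r\le1$, use Proposition \ref{prop:BY}. For $n=r=2$, cut $F$ along the chords of its maximal boundary arcs. This leaves a polygon and finitely many circular segments, and Proposition \ref{prop:BY} applies to each segment.
\end{proof}

\section{Optimality of the Dimension Condition}
We now prove that the bounds of Sections 2 and 3 cannot be improved.

\begin{theorem}{\bf (The optimal dimension condition)}\label{th:main}
Let $F=B\cap\Pi\subseteq\R^n$ have nonempty interior.
\begin{itemize}
\item[{\rm (a)}] Suppose that $\Pi\not\subseteq B$. Then $\kappa(F)=1$ if $r\le1$ or $n\le2$, and $\kappa(F)=\min\{r+1,n\}$ otherwise.
\item[{\rm (b)}] Suppose that $\Pi\subseteq B$. Then $\kappa(F)=1$ if $n\le3$, and $\kappa(F)=n-1$ otherwise.
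\end{itemize}
\end{theorem}

For a vector space $U$ of real functions, let $\SOS(U)$ be the set of sums of squares of its elements. A \emph{monomial space} is the span of finitely many functions $y^\alpha$, $\alpha\in\mathbb Q^j$, on $(0,\infty)^j$. An exact relaxation expresses positive objectives as sums of squares from one finite-dimensional space (Lemma \ref{lem:factor}). Magnifying a corner turns this space into a monomial space. The contradiction then comes from the following lemma.

\begin{lemma}{\bf (The obstruction)}\label{lem:model}
Let $\sigma\in\{2,3\}$ and
\[
w=v+y^{\sigma-1}-y^\sigma,\qquad h_t(y,v)=2(1+tw)^2+y^2-1 .
\]
There is no monomial space $\cM$ such that $h_t\in\SOS(\cM)$ for all $t\ge1$.
\end{lemma}
\begin{proof}
Suppose that $\cM$ is such a space. Let $N$ be a common denominator of its exponents, and put $y=Y^N$, $v=V^N$. Then $h_t=\sum_j\varphi_j^2$ with real Laurent polynomials $\varphi_j(Y,V)\in\cM$. In a sum of real squares, the terms of highest or lowest degree in a variable cannot cancel. So the $\varphi_j$ are polynomials of degree at most $N$ in $V$. Their coefficients $c_j(Y)$ of $V^N$ satisfy $\sum_jc_j^2=2t^2$, and hence are constant. Therefore
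\[
\varphi_j=c_j(w+1/t)+\psi_j,\qquad \psi_j\in E:=\spn\{Y^iV^k:0\le i\le D,\ 0\le k<N\},
\]
where $D$ does not depend on $t$. For $Y\in[2,3]$ and $1\le t\le\infty$ let
\[
V_t(Y)=\big(Y^{N\sigma}-Y^{N(\sigma-1)}-1/t\big)^{1/N}.
\]
On the curve $V=V_t(Y)$ we have $w=-1/t$. For finite $t$ it follows that
\begin{equation}\label{eq:curve}
Y^{2N}-1=\sum_j\psi_j(Y,V_t(Y))^2,\qquad Y\in[2,3].
\end{equation}

The polynomial $w=V^N-Y^{N(\sigma-1)}(Y^N-1)$ is irreducible, by Eisenstein's criterion at the prime $Y-1$. By B\'ezout's theorem, it divides every polynomial that vanishes on the curve $V=V_\infty(Y)$. It divides no nonzero element of $E$. So the functions $Y^iV_\infty(Y)^k$ obtained from the basis of $E$ are linearly independent on $[2,3]$. By Lemma \ref{lem:closed}, (\ref{eq:curve}) also holds for $t=\infty$, with suitable $\psi_j\in E$.

Consequently $w$ divides $Y^{2N}-1-\sum_j\psi_j^2$. Since $w(0,0)=0$, we obtain $-1=\sum_j\psi_j(0,0)^2$, which is impossible.
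\end{proof}

We say that a statement holds \emph{for small} $y\in\R^j$ if it holds for all sufficiently small $y_1>0$, all $y_2>0$ that are sufficiently small depending on $y_1$, and so on. We write $\Lim_y\varphi(y)=c$ if, for each $\eta>0$, the inequality $|\varphi(y)-c|<\eta$ holds for small $y$.

\begin{lemma}{\bf (Magnification)}\label{lem:scale}
Let $U$ be a finite-dimensional space of semialgebraic functions defined for small $y\in\R^j$. There is a monomial space $\cM$ with the following property. If $q_\delta\in\SOS(U)$ for small $\delta\in\R^j$, and $h$ is a polynomial with
\[
\Lim_\delta\,q_\delta(\delta_1y_1,\dots,\delta_jy_j)=h(y)\quad\mbox{for all }y\in(0,\infty)^j,
\]
then $h\in\SOS(\cM)$.
\end{lemma}
\begin{proof}
Let $U_0$ be the subspace of functions that vanish for small $y$. By Lemma \ref{lem:lead}, each $\varphi\in U\setminus U_0$ has a leading term $cy^\alpha$. Functions with distinct leading exponents are linearly independent, so only finitely many exponents $\alpha_1,\dots,\alpha_N$ occur. Choose $\varphi_i\in U$ with leading term $y^{\alpha_i}$. Repeated subtraction of leading terms shows that the $\varphi_i$ span $U$ modulo $U_0$. Put $\cM=\spn\{y^{\alpha_i}\}$.

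Fix $y\in(0,\infty)^j$. For small $\delta$, all of $U_0$ vanishes at $(\delta_1y_1,\dots,\delta_jy_j)$, and
\[
\Lim_\delta\,\delta^{-\alpha_i}\varphi_i(\delta_1y_1,\dots,\delta_jy_j)=y^{\alpha_i}.
\]
Choose a sequence of vectors $\delta$ along which, at every rational $y$, this vanishing eventually holds and these limits and the limit of $q_\delta$ are attained. Lemma \ref{lem:closed} and continuity give $h\in\SOS(\cM)$.
\end{proof}

\begin{lemma}{\bf (Existence of a spherical corner)}\label{lem:corner}
Let $\Pi\not\subseteq B$, $n\ge3$, $r\ge2$ and $n'=\min\{r+1,n\}$. There are an affine subspace $W$ of dimension $n'$, a three-dimensional face $H$ of $\Pi\cap W$, a point $p\in H\cap\partial B$, and affine functions $y,v$ such that:
\begin{itemize}
\item[{\rm (1)}] $y$ and $v$ vanish at $p$ and are nonnegative on $H$;
\item[{\rm (2)}] $(y,v)$ are local coordinates at $p$ on the two-dimensional sphere $\partial B\cap\aff H$;
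\item[{\rm (3)}] for small $(y,v)$, the point with these coordinates lies in $H$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf [The subspace]} Let $\bar x\in\Pi\cap B^\circ$ attain the maximum that defines $r$. Let $W$ have dimension $n'$ and contain $\bar x+T(\bar x)^\perp$ and a point of $\Pi\setminus B$. Near $\bar x$, the set $\Pi$ is a translate of a full-dimensional cone with lineality space $T(\bar x)$. Hence $\Pi'=\Pi\cap W$ has dimension $n'\ge3$, and its smallest face containing $\bar x$ has dimension $n'-r\le1$. So $\Pi'$ has an edge that meets $B^\circ$.

\noindent{\bf [The face]} Some two-dimensional face $G\not\subseteq B$ of $\Pi'$ has an edge that meets $B^\circ$. Suppose not. Then every two-dimensional face with an edge meeting $B^\circ$ lies in $B$, and so all its edges meet $B^\circ$. In particular, $\Pi'$ has a vertex. Any two edges of $\Pi'$ are then linked by a chain of two-dimensional faces in which consecutive faces share an edge. It follows that all edges lie in $B$. Hence $\Pi'\subseteq B$, contrary to the choice of $W$.

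Let $H\supset G$ be a three-dimensional face of $\Pi'$. Let $v$ be an affine function that is nonnegative on $H$ and whose zero set in $\aff H$ is $\aff G$.

\noindent{\bf [The corner]} The circle $\partial B\cap\aff G$ meets the relative interior of $G$, but is not contained in $G$. Let $p$ be an endpoint of a maximal nondegenerate arc of this circle in $G$. Some $l_i$ vanishes at $p$, is nonnegative on the arc, and is negative just beyond $p$. Put $y=l_i$. Since $y$ changes sign on the circle, the line $\{y=v=0\}\cap\aff H$ meets $B^\circ$. This gives (2). All but finitely many points of the arc lie in the relative interior of $G$. Near such a point, $H$ is defined in $\aff H$ by $v\ge0$. This gives (3).
\end{proof}

We shall use the following \emph{penalty principle}. If $q$ and $\varphi\ge0$ are continuous on a compact set, and $q>0$ wherever $\varphi=0$, then $q+\rho\varphi>0$ for all large $\rho$.

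\begin{proposition}{\bf (A gap on the sphere)}\label{prop:gap}
Under the assumptions of Lemma \ref{lem:corner}, let $R$ be a shadow containing $(x,xx^T)$ for all $x\in F\cap\partial B$. Then there is a convex quadratic function $q$, whose matrix has rank at most $n-n'+1$, such that $q>0$ on $F\cap\partial B$ and $\inf_R\hat q<0$.
\end{proposition}
\begin{proof}
Suppose that there is no such $q$. Take $U$ from Lemma \ref{lem:factor} with $\Omega=F\cap\partial B$, and take $W,H,p,y,v$ from Lemma \ref{lem:corner}. Restrict $U$ to a neighbourhood of $p$ in $H\cap\partial B$, express it in the coordinates $(y,v)$, and let $\cM$ be given by Lemma \ref{lem:scale}.

\noindent{\bf [The objectives]} The affine function $z=c(1-p^Tx)$ equals $\frac c2\|x-p\|^2$ on $\partial B$. Choose $c>0$ so that, in the local coordinates,
\begin{equation}\label{eq:z}
z=y^2+O(|y|^3+|yv|+v^2).
\end{equation}
Fix $t\ge1$, and define the quadratic function of $x$
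\[
q_{\delta,\epsilon}=2\Big(1+t\Big(\frac v\epsilon+\frac y\delta-\frac z{\delta^2}\Big)\Big)^2+\frac z{\delta^2}-1 .
\]

\noindent{\bf [Positivity]} We claim that $q_{\delta,\epsilon}>0$ on $H\cap\partial B$ for small $(\delta,\epsilon)$. This is clear where $z>\delta^2$. Where $z\le\delta^2$, the point is within $O(\delta)$ of $p$, and (\ref{eq:z}) gives
\[
z/\delta^2\le(y/\delta)^2+C(\delta+v/\delta)
\]
with a fixed $C>0$. Since $z/\delta^2\le1$ and $y,v\ge0$, considering the cases $y\le\delta$ and $y>\delta$ yields $z/\delta^2\le y/\delta+C(\delta+v/\delta)$. For $\epsilon\le\delta/C$ we obtain
\[
\frac v\epsilon+\frac y\delta-\frac z{\delta^2}\ge-C\delta .
\]
Thus $q_{\delta,\epsilon}\ge2(1-Ct\delta)^2-1>0$ once $\delta$ is small enough.

\noindent{\bf [Extension]} Let $\ell$ be the sum of those $l_i$ that vanish on $H$. On $\Pi$, the function $\ell+\dist(\cdot,W)^2$ is nonnegative and vanishes exactly on $H$. So, for large $\rho$,
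\[
q=q_{\delta,\epsilon}+\rho\big(\ell+\dist(\cdot,W)^2\big)
\]
is positive on $F\cap\partial B$. It is convex, and its matrix has rank at most $1+n-n'$. By our supposition, $\hat q\ge0$ on $R$. Hence $q_{\delta,\epsilon}\in\SOS(U)$ on $H\cap\partial B$.

\noindent{\bf [The limit]} By (\ref{eq:z}), the value of $q_{\delta,\epsilon}$ at the point with coordinates $(\delta y,\epsilon v)$ tends to $h_t(y,v)$, with $\sigma=2$. So $h_t\in\SOS(\cM)$ for every $t\ge1$, contrary to Lemma \ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The upper bounds follow from Theorem \ref{th:local} and Propositions \ref{prop:BY}--\ref{prop:poly}.

\noindent{\bf [Lower bound in (a)]} Let $n\ge3$ and $r\ge2$, and let $R$ be an SDP relaxation of $F$. Apply Proposition \ref{prop:gap} to $R\cap\{\Tr X=1\}$. For large $\lambda$, the function $f=q+\lambda g$ is positive on $F$, while $\inf_R\hat f<0$. The least eigenvalue of its matrix is $-\lambda$, with multiplicity at least $n'-1$. Hence $\kappa(F)\ge n'$.

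\noindent{\bf [Lower bound in (b)]} Here we adapt the use of the Horn form in \cite{BKT}. Let $n\ge4$, suppose that $R$ is exact on $\cQ_{n-2}$, and take $U$ from Lemma \ref{lem:factor} with $\Omega=\Pi$. Choose faces $\{p\}=G_0\subset\dots\subset G_4=H$ of $\Pi$ with $\dim G_j=j$. Let $y_j$ be one of the $l_i$ that vanishes on $G_{j-1}$ but not on $G_j$. Then $y_1,\dots,y_4$ are affine coordinates on $\aff H$, and for small $y$ the corresponding point lies in $H$. Let $\cM$ be given by Lemma \ref{lem:scale} in these coordinates.

As $H$ is bounded and $y_j\ge0$ on $H$, there are $c,C>0$ such that $z=c\|x-p\|^2-C(y_2+y_3+y_4)$ satisfies
\[
0\le y_1^2-z=O(y_2+y_3+y_4)\quad\mbox{on }H.
\]
Let $h$ be the polynomial of Lemma \ref{lem:known}(c). Fix $t\ge1$ and put $Y_j=y_j/\delta_j$. The function
\[
q_\delta=h(Y)+4Y_4^2/t^2+t^2(Y_1^2-z/\delta_1^2)+1/t
\]
is positive on $H$. Up to an affine function, it equals
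\[
(Y_1-Y_2+Y_3-Y_4)^2+(tY_1+2Y_4/t)^2-ct^2\delta_1^{-2}\|x\|^2,
\]
so it lies in $\cQ_{n-2}$. Adding a large multiple of the sum of the $l_i$ that vanish on $H$ makes it positive on $\Pi$. Hence $q_\delta\in\SOS(U)$ on $H$. Lemma \ref{lem:scale} gives $h+4Y_4^2/t^2+1/t\in\SOS(\cM)$. Letting $t\to\infty$ and using Lemma \ref{lem:closed}, we get $h\in\SOS(\cM)$. This contradicts Lemma \ref{lem:known}(c).
\end{proof}

\begin{example}{\bf (Sharpness)}
In Example \ref{ex:box}, $\kappa(F)=3$. For $F=\{x\in B:x_1,\dots,x_s\ge0\}$ with $2\le s<n$, we have $\kappa(F)=s+1$. So the bound $s+1$ in (\ref{eq:JL}) cannot be lowered for this set by any choice of relaxation. In particular, $\conv\{(x,xx^T):x\in F\}$ is not a shadow, even for $s=2$ and $n=3$.
\end{example}

\section{Applications to Robust Optimization}
In this section $F$ is an uncertainty set. Jeyakumar and Li \cite[Section 5]{JL} used (\ref{eq:JL}) to reformulate robust second-order cone constraints as SDPs when the uncertainty has a particular matrix structure. For general affine dependence on the uncertain vector $x$, a reformulation amounts to a semidefinite description of
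\[
\mathcal Z=\{(D,d)\in\R^{n\times n}\times\R^n:\|Dx+d\|\le1\mbox{ for all }x\in F\}.
\]

\begin{theorem}{\bf (S-lemma and robust counterparts)}\label{th:robust}
Let $F$ have nonempty interior and let $\Pi\not\subseteq B$. The following statements are equivalent:
\begin{itemize}
\item[{\rm (1)}] $r\le1$ or $n\le2$;
\item[{\rm (2)}] the cone $\mathcal N$ of quadratic functions that are nonnegative on $F$ is a shadow;
\item[{\rm (3)}] $\mathcal Z$ is a shadow.
\end{itemize}
\end{theorem}
\begin{proof}
$[(1)\Rightarrow(2)]$ If $R$ is exact on $\cQ_1$, then $\mathcal N=\{f:\hat f\ge0\mbox{ on }R\}$. Apply Lemma \ref{lem:known}(a).

\noindent$[(2)\Rightarrow(3)]$ We have $(D,d)\in\mathcal Z$ if and only if there is $Q\succeq(d\ \ D)^T(d\ \ D)$ such that $1-(1,x^T)Q(1,x^T)^T$ belongs to $\mathcal N$. The matrix inequality is linearized by a Schur complement.

\noindent$[(3)\Rightarrow(1)]$ By Lemma \ref{lem:known}(a), the set
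\[
R=\{(x,X):\Tr X=1,\ \Tr(DX)+d^Tx\le1\mbox{ for all }(D,d)\in\mathcal Z\}
\]
is a shadow. By the Cauchy--Schwarz inequality, it contains $(x,xx^T)$ for all $x\in F\cap\partial B$. Let $q(x)=x^TAx+a^Tx+\gamma$ be positive on $F\cap\partial B$, and put $u(x)=(A+\gamma I_n)x+a$. Since $x^Tu(x)=q(x)$ on $\partial B$, there are $\lambda,\eta>0$ with $2x^Tu(x)+\lambda g(x)\ge\eta$ on $F$. For sufficiently small $\epsilon\in(0,1/\lambda)$ and all $x\in F$,
\[
1-\|x-\epsilon u(x)\|^2=g(x)+2\epsilon x^Tu(x)-\epsilon^2\|u(x)\|^2\ge\epsilon\eta-\epsilon^2\|u(x)\|^2\ge0 .
\]
So $(I_n-\epsilon(A+\gamma I_n),-\epsilon a)\in\mathcal Z$, which gives $\hat q\ge0$ on $R$. By Proposition \ref{prop:gap}, this cannot hold for all such $q$ if $r\ge2$ and $n\ge3$.
\end{proof}

\section{Extensions and Further Research}
We finally replace the cuts by one quadratic constraint $e(x)\ge0$. If it defines an ellipsoid, we obtain the two-trust-region, or Celis--Dennis--Tapia, problem \cite{BA,An,BA26}. The role of the corner is now played by a nonplanar curve.

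\begin{theorem}{\bf (Two trust regions)}\label{th:CDT}
Let $e$ be a quadratic function and $F=\{x\in B:e(x)\ge0\}$. Suppose that a three-dimensional affine subspace $W$ meets $B^\circ$, and that the restriction of $e$ to the sphere $W\cap\partial B$ has a nonplanar arc of regular zeros. Then no SDP relaxation of $F$ is exact for all quadratic functions.
\end{theorem}
\begin{proof}
Suppose that there is one, and take $U$ from Lemma \ref{lem:factor} with $\Omega=F$.

\noindent{\bf [Coordinates]} Shrink the arc so that its torsion does not vanish, and so that $v=e$ and some affine function $y$ are coordinates on $W\cap\partial B$ near it. By Lemma \ref{lem:AJ}, there is a point $p$ of the arc, say with $y(p)=0$, near which every element of $U$ is, for $v>0$, a convergent power series in $y$ and $v^{1/N}$ divided by a power of $v$. Define $z$ as in (\ref{eq:z}).

Since the torsion is nonzero, some affine function $\zeta$ equals $y^3+O(y^4)$ along the arc. Its differential on $W\cap\partial B$ at $p$ is nonzero. Otherwise $\zeta$ would be a multiple of $z$ on $W$, whereas $z$ vanishes to order exactly two along the arc. After multiplying $v$ by a positive constant and changing the sign of $y$ or of $\zeta$, we have
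\begin{equation}\label{eq:zeta}
\zeta=v-y^3+O(y^4+|yv|+v^2).
\end{equation}

\noindent{\bf [Positivity]} Fix $t\ge1$ and put
\[
q_\delta=2\Big(1+t\Big(\frac\zeta{\delta^3}+\frac z{\delta^2}\Big)\Big)^2+\frac z{\delta^2}-1 .
\]
This is positive where $z>\delta^2$. At a point of $F\cap W\cap\partial B$ with $z\le\delta^2$, both $y$ and $v$ are $O(\delta)$. Put $Y=y/\delta$, which is bounded, and $V=v/\delta^3\ge0$. By (\ref{eq:z}) and (\ref{eq:zeta}),
\[
z/\delta^2=Y^2+O(\delta+\delta V),\qquad \zeta/\delta^3=V-Y^3+O(\delta+\delta V).
\]
The first relation gives $Y^2\le1+O(\delta+\delta V)$, and hence $Y^3-Y^2\le O(\delta+\delta V)$. Therefore
\[
\zeta/\delta^3+z/\delta^2\ge V-O(\delta+\delta V)\ge-O(\delta).
\]
So $q_\delta>0$ on $F\cap W\cap\partial B$ for small $\delta$. Adding a large multiple of $g+\dist(\cdot,W)^2$ makes it positive on $F$. Thus $q_\delta\in\SOS(U)$ on $F\cap W\cap\partial B$.

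\noindent{\bf [The limit]} Give $y$ weight $1$ and $v$ weight $3$. The series of the elements of $U$ have a basis $\varphi_i$ whose parts $\psi_i$ of lowest weight $\omega_i$ are linearly independent: take a basis adapted to the filtration by weight. The $\psi_i$ lie in a monomial space $\cM$. As $\delta\to0$, we have $\delta^{-\omega_i}\varphi_i(\delta y,\delta^3v)\to\psi_i(y,v)$ and $q_\delta(\delta y,\delta^3v)\to h_t(y,v)$, now with $\sigma=3$. By Lemma \ref{lem:closed}, $h_t\in\SOS(\cM)$ for all $t\ge1$. This contradicts Lemma \ref{lem:model}.
\end{proof}

\begin{example}{\bf (Two concentric ellipsoids)}
Let $n=3$ and $e=1-\frac12x_1^2-2x_2^2-3x_3^2$. On $\partial B$, the zeros of $e$ are cut out transversally by the cone $\frac12x_1^2=x_2^2+2x_3^2$. This cone is irreducible and not circular, so no arc of the intersection is planar. Theorem \ref{th:CDT} applies.
\end{example}

Our negative results concern exactness of a relaxation chosen before the objective. They do not exclude methods that adapt to the objective, and they give no estimate of the gap. It would be interesting to know how fast the worst gap on the quarter ball can decrease with the size of the relaxation.

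\appendix
\section{Appendix: Technical Results}
This appendix contains known results, with proofs of those that we need in a particular form.

\begin{lemma}{\bf (Quoted results)}\label{lem:known}
\begin{itemize}
\item[{\rm (a)}] {\rm (See \cite{NP}.)} Finite intersections, affine images and affine preimages of shadows are shadows. So are the convex hull of finitely many compact shadows and the cone of affine functions that are nonnegative on a shadow.
\item[{\rm (b)}] {\rm (Berman and Grone \cite{BG}.)} A positive semidefinite, entrywise nonnegative matrix whose nonzero off-diagonal entries form a bipartite graph is a sum of matrices $uu^T$ with $u\ge0$.
\item[{\rm (c)}] {\rm (See \cite[Section 3]{BKT} for the homogeneous version.)} The dehomogenized Horn form
\[
h(Y)=(Y_1-Y_2+Y_3-Y_4)^2+4Y_1Y_4-2(Y_1-Y_2-Y_3+Y_4)+1
\]
is nonnegative on $\R^4_+$, and it belongs to $\SOS(\cM)$ for no monomial space $\cM$.
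\end{itemize}
\end{lemma}

\begin{lemma}{\bf (Relaxations give sums of squares, cf.\ \cite{GPT,Sch})}\label{lem:factor}
Let a shadow $R$ contain $(x,xx^T)$ for all $x$ in a nonempty semialgebraic set $\Omega$. There is a finite-dimensional space $U$ of semialgebraic functions on $\Omega$ such that $f|_\Omega\in\SOS(U)$ whenever $\hat f\ge0$ on $R$.
\end{lemma}
\begin{proof}
Write $R$ as the projection of $\{\xi:L(\xi)\succeq0\}$, where $\xi=(x,X,u)$ and $L$ is affine. Restrict $\xi$ to the affine hull of this set, and remove the common kernel of the matrices $L(\xi)$. The inequality is then strictly feasible. By SDP duality, $\hat f\ge0$ on $R$ implies $\hat f=c+Z\cdot L$ on that affine hull, with $c\ge0$ and $Z\succeq0$. Choose a semialgebraic lift $\xi(x)$ of $(x,xx^T)$ with $L(\xi(x))\succeq0$. Then
\[
f(x)=c+\|Z^{1/2}L(\xi(x))^{1/2}\|^2
\]
in the Frobenius norm. Let $U$ be spanned by $1$ and the entries of $L(\xi(x))^{1/2}$.
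\end{proof}

\begin{lemma}{\bf (Limits of sums of squares)}\label{lem:closed}
Let $u_\nu$ be $\R^N$-valued functions, defined at each point of a set for all large $\nu$. Suppose that they converge pointwise to a function $u$ with linearly independent components. If $G_\nu\succeq0$ and $u_\nu^TG_\nu u_\nu\to h$ pointwise, then $h=u^TGu$ for some $G\succeq0$.
\end{lemma}
\begin{proof}
Choose $N$ points at which the values of $u$ form a basis, and let $\Phi_\nu$ have the values of $u_\nu$ at these points as columns. The matrices $\Phi_\nu^TG_\nu\Phi_\nu\succeq0$ have bounded diagonals, and $\Phi_\nu$ has an invertible limit. So $(G_\nu)$ is bounded. Let $G$ be a cluster point.
\end{proof}

\begin{lemma}{\bf (Leading terms)}\label{lem:lead}
Let $\varphi$ be semialgebraic and defined for small $y\in\R^j$. Either $\varphi(y)=0$ for small $y$, or $\Lim_y\varphi(y)/y^\alpha=c$ for some $\alpha\in\mathbb Q^j$ and $c\in\R\setminus\{0\}$.
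\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Write $y=(y',y_j)$. For fixed $y'$, Puiseux's theorem shows that $\varphi$ either vanishes for $y_j$ near $0^+$ or is asymptotic to $c(y')y_j^{\beta(y')}$ with $c(y')\ne0$. There is a nontrivial polynomial identity $\sum p_{ik}(y')y_j^i\varphi^k=0$, and its nonzero coefficients $p_{ik}$ do not vanish for small $y'$. In the second alternative, two of its terms must have the same order in $y_j$. So $\beta(y')$ lies in a fixed finite set of rationals. Each of the finitely many alternatives occurs on a semialgebraic set. Induction, applied to the indicator functions of these sets, shows that one alternative holds for small $y'$. Finally, apply induction to $c(y')$.
\end{proof}

\begin{lemma}{\bf (Puiseux expansion with a parameter)}\label{lem:AJ}
Let $\varphi(y,v)$ be semialgebraic on $J\times(0,\eta)$, where $J$ is an open interval. For all but finitely many $y_0\in J$, there is $N$ such that $\varphi$ is, near $(y_0,0)$, a convergent power series in $y-y_0$ and $v^{1/N}$ divided by a power of $v$.
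\end{lemma}
\begin{proof}
The function $\varphi$ is a root of a squarefree polynomial over $\R[y,v]$. For all but finitely many $y_0$, it is continuous near $(y_0,0)$ on $v>0$, and the leading coefficient and the discriminant are powers of $v$ times units at $(y_0,0)$. By the Abhyankar--Jung theorem \cite{PR}, a monic polynomial with analytic coefficients and such a discriminant has roots that are convergent series in $y-y_0$ and $v^{1/N}$. Apply this to the product of $\varphi$ and the leading coefficient.
\end{proof}

\end{document}
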